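# A short proof, in every characteristic, that endomorphism algebras of tilting modules are cellular

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Andersen, Stroppel and Tubbenhauer states that the endomorphism algebra of a tilting module for a quantum group is cellular. We prove it by taking leading terms of homomorphisms and counting dimensions. The only Lie-theoretic inputs are the contravariant duality and the universal property of Weyl modules. The same count produces the anti-involution, including in characteristic 2, where Andersen observed that the original argument is incomplete. The original cellular bases are recovered as a special case.

## 1. Introduction

Let $U=U_q(\mathfrak g)$ be Lusztig's divided power quantum group over a field $\mathbb K$, with $\mathbb K$ and $q$ as in [AST]. The characteristic is arbitrary, and $q$ may be a root of unity. The main theorem of [AST] is the following.

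> **Main theorem.** For every tilting $U$-module $T$, the algebra $\operatorname{End}_U(T)$ is cellular.

Recall the definition from [GL]. A *cellular basis* of an algebra $A$ with a linear anti-involution $*$ is a basis $\{c^\lambda_{ij}\}$, where $\lambda$ runs through a finite poset and $1\le i,j\le n_\lambda$, such that $(c^\lambda_{ij})^*=c^\lambda_{ji}$ and
$$
a\,c^\lambda_{ij}\equiv\sum_k r^\lambda_{ik}(a)\,c^\lambda_{kj}\pmod{A^{<\lambda}}\qquad(a\in A).
$$
Here the scalars $r^\lambda_{ik}(a)$ do not depend on $j$, and $A^{<\lambda}$ is spanned by the basis elements with upper index less than $\lambda$.

### Previous proofs

The proof in [AST, §3] builds basis elements as composites $T\to T(\lambda)\to T$ through the indecomposable tilting modules. It first obtains one basis by induction along a dual Weyl filtration. Four further lemmas describe that basis on weight spaces and remove the dependence on choices. The argument rests on Ext-vanishing, Donkin's filtration criterion, and the existence and classification of the $T(\lambda)$. The introduction of [AST] sketches a second route, through Ringel duality [Ri] and theorems of König and Xi [KX].

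Andersen [An], Bellamy–Thiel [BT] and Brundan–Stroppel [BS] extend the construction to other categories. The last two papers do not need weight spaces. All three again factor maps through tilting objects.

Both routes in [AST] need an anti-involution. An isomorphism between $T$ and its contravariant dual gives an anti-automorphism of $\operatorname{End}_U(T)$, but in general its square is only inner [BT, Introduction]. One therefore wants a *symmetric* isomorphism. Bellamy and Thiel impose such a condition in their notion of a standard duality. Andersen obtains it by symmetrizing, which requires characteristic different from 2. He notes that he has no replacement in characteristic 2, and that this restriction also affects the theorem of [AST]; see [An, Remarks 2.3 and 2.5(2)].

### What is new

1. We prove the main theorem without the modules $T(\lambda)$, their classification, Donkin's criterion, higher Ext groups or the theory of quasi-hereditary algebras. The leading term of an endomorphism is a tensor of primitive vectors, and a dimension count shows that every such tensor occurs.
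2. The same count, split as $n^2=\binom{n+1}2+\binom n2$, shows that symmetric tensors are leading terms of symmetric maps. This gives both the anti-involution and the identity $(c_{ij}^\lambda)^*=c_{ji}^\lambda$ without dividing by 2. I know of no earlier complete proof of the theorem in characteristic 2.

The whole proof is in Section 3. Section 4 deduces the finer statements [AST, Theorems 3.1 and 3.9].

Several ingredients are old. Lemma 1 is classical (compare [Ja, II.4.13 and II.4.16]), and we include its proof. Filtering homomorphisms by weights is an idea of [AST], where it is applied to a basis already constructed. Related filtrations for quasi-hereditary algebras appear in [KSX] and [Cr, Proposition 5.5]. Elias [El] combines evaluation on weight vectors with a dimension count for webs. The use of Fitting's lemma at a highest weight is standard.

## 2. Setting and precise statement

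A *module* is a finite-dimensional $U$-module of type 1, so $M=\bigoplus_\lambda M_\lambda$. We take $\operatorname{Hom}$ and Yoneda $\operatorname{Ext}^1$ in this category. Weights carry the dominance order. For $\varphi\in\operatorname{Hom}(M,N)$, write $\varphi_\lambda\colon M_\lambda\to N_\lambda$ for the restriction.

The divided power $E_i^{(r)}$ raises weights by $r\alpha_i$. The space of *primitive vectors* of weight $\lambda$ is
$$
N_\lambda^+=\{x\in N_\lambda : E_i^{(r)}x=0\text{ for all } i \text{ and all } r\ge1\}.
$$
We use two basic facts; see [APW], and [Ja, II.2.12–2.13] for algebraic groups.

**(D) Duality.** The formulas $\tau(E_i)=-K_iF_i$, $\tau(F_i)=-E_iK_i^{-1}$ and $\tau(K_i)=K_i$ define an anti-involution of the generic quantum group. It induces an anti-involution of $U$ fixing the Cartan part pointwise. (This is the map $\omega\circ S$ of [AST].) Let $DM=M^*$, with action $(u\xi)(x)=\xi(\tau(u)x)$, and let $D\varphi$ be the transpose of $\varphi$. Then $D$ is exact, $(DM)_\lambda=(M_\lambda)^*$, and evaluation identifies $DDM$ with $M$.

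**(W) Weyl modules.** Nonzero primitive vectors have dominant weight. For dominant $\lambda$, the Weyl module $\Delta(\lambda)$ has all weights $\le\lambda$, its $\lambda$-weight space is a line $\mathbb Kv_\lambda$, and
$$
\operatorname{Hom}(\Delta(\lambda),N)\longrightarrow N^+_\lambda,\qquad g\mapsto g(v_\lambda),
$$
is bijective for every module $N$. This is Frobenius reciprocity for the induced module $\nabla(\lambda)=D\Delta(\lambda)$, read through $D$.

A module is *$\Delta$-filtered* if it has a filtration with quotients of the form $\Delta(\lambda)$, and similarly for *$\nabla$-filtered*. It is *tilting* if it is both. The functor $D$ interchanges the two kinds of filtration.

A homomorphism $\beta\colon M\to DM$ is the same as a bilinear form $(x,y)=\beta(x)(y)$ that is *contravariant*, meaning $(ux,y)=(x,\tau(u)y)$. The map $D\beta$ corresponds to the transposed form. We call $\beta$ *symmetric* if $D\beta=\beta$.

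**Theorem.** *Let $T$ be a tilting module and $A=\operatorname{End}_U(T)$. Put $\Lambda=\{\lambda:T^+_\lambda\neq0\}$, and choose a basis $(x_i^\lambda)_i$ of each $T^+_\lambda$.*

1. *$T$ has a nondegenerate symmetric contravariant form.*
2. *Fix any such form, and let $a^*$ be the adjoint of $a\in A$. There are elements $c_{ij}^\lambda\in A$ such that*
$$
c^\lambda_{ij}(z)=(x^\lambda_j,z)\,x^\lambda_i\ \ (z\in T_\lambda),\qquad
c^\lambda_{ij}(T_\mu)=0\ \ (\mu\not\le\lambda),\qquad
(c^\lambda_{ij})^*=c^\lambda_{ji}. \tag{C}
$$
3. *Every family satisfying* (C) *is a cellular basis of $A$ for the poset $(\Lambda,\le)$ and the anti-involution $*$. Its cell modules are $T_\lambda^+\cong\operatorname{Hom}(\Delta(\lambda),T)$.*

## 3. The proof

Let $M$ be $\Delta$-filtered and let $N$ be $\nabla$-filtered. Put $H=\operatorname{Hom}(M,N)$ and
$$
P_\lambda=N^+_\lambda\otimes(DM)^+_\lambda\ \subseteq\ N_\lambda\otimes(M_\lambda)^*=\operatorname{Hom}_{\mathbb K}(M_\lambda,N_\lambda).
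$$

**Lemma 1.** $\dim H=\sum_\lambda\dim P_\lambda$.

*Proof.* By (W), $\operatorname{Hom}(\Delta(\lambda),\nabla(\mu))$ vanishes unless $\lambda\le\mu$. Applying $D$, it also vanishes unless $\mu\le\lambda$. For $\lambda=\mu$ it is one-dimensional.

Every extension $0\to\nabla(\mu)\to Y\to\Delta(\lambda)\to0$ splits. Indeed, applying $D$ swaps $\lambda$ and $\mu$, so we may assume $\lambda\not<\mu$. Then $Y$ has no weight greater than $\lambda$. Any preimage of $v_\lambda$ in $Y_\lambda$ is therefore primitive, and gives a splitting by (W).

By the Hom–Ext sequences, $\operatorname{Ext}^1$ vanishes from any $\Delta$-filtered module to any $\nabla$-filtered one, and $\dim\operatorname{Hom}(M,N)$ is additive along both filtrations. Thus $\dim H=\sum m_\lambda n_\lambda$, where $m_\lambda$ and $n_\lambda$ are the multiplicities in filtrations of $M$ and $N$. Applied to the pairs $(\Delta(\lambda),N)$ and $(\Delta(\lambda),DM)$, this formula gives $n_\lambda=\dim N_\lambda^+$ and $m_\lambda=\dim(DM)_\lambda^+$. ∎

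**Lemma 2.** *If $\varphi\in H$ and $\varphi_\mu=0$ for all $\mu>\lambda$, then $\varphi_\lambda\in P_\lambda$.*

*Proof.* For $x\in M_\lambda$ and $r\geq1$ we have $E_i^{(r)}\varphi(x)=\varphi(E_i^{(r)}x)=0$. Hence $\varphi_\lambda\in N^+_\lambda\otimes(DM)_\lambda$. The same argument for $D\varphi$ gives $\varphi_\lambda\in N_\lambda\otimes(DM)^+_\lambda$. These two spaces intersect in $P_\lambda$. ∎

Call $\varphi\in H$ a *lift* of $t\in P_\lambda$ if $\varphi_\lambda=t$ and $\varphi_\mu=0$ for all $\mu\not\le\lambda$. When $N=DM$, call $t\in P_\lambda=N_\lambda^+\otimes N_\lambda^+$ *symmetric* if it is fixed by swapping the factors.

**Proposition 3.**

(a) *Every $t\in P_\lambda$ has a lift.*

(b) *If $N=DM$, every symmetric $t\in P_\lambda$ has a symmetric lift.*

(c) *For each $\mu$, let $B_\mu$ consist of one lift of each element of a basis of $P_\mu$. Then $\bigcup_\mu B_\mu$ is a basis of $H$. If $\varphi\in H$ satisfies $\varphi_\mu=0$ for all $\mu\not<\lambda$, then $\varphi$ lies in the span of $\bigcup_{\mu<\lambda}B_\mu$.*

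*Proof.* For (a) and (b) we may assume that $\lambda$ is a weight of $M$. List the weights of $M$ as $\mu_1,\dots,\mu_s$ so that $\mu_k<\mu_l$ implies $k<l$, and so that the weights $\le\lambda$ come first. Say these are $\mu_1,\dots,\mu_m=\lambda$. For a subspace $V\subseteq H$, put
$$
V_k=\{\varphi\in V:\varphi_{\mu_l}=0\text{ for all }l>k\},\qquad
\operatorname{gr}_kV=\{\varphi_{\mu_k}:\varphi\in V_k\}\cong V_k/V_{k-1}.
$$
Then $\dim V=\sum_k\dim\operatorname{gr}_kV$, and $\operatorname{gr}_kV\subseteq P_{\mu_k}$ by Lemma 2. Moreover, $\operatorname{gr}_mV$ consists exactly of the elements of $P_\lambda$ that have a lift in $V$.

(a) Take $V=H$. By Lemma 1, all the inclusions $\operatorname{gr}_kH\subseteq P_{\mu_k}$ are equalities.

(b) Let $S$ be the kernel and $R$ the image of the linear map $\varphi\mapsto\varphi-D\varphi$ on $H$. Put $d_k=\dim N^+_{\mu_k}$. Extend a basis of $N^+_{\mu_k}$ to one of $N_{\mu_k}$, and write elements of $N_{\mu_k}\otimes N_{\mu_k}$ as matrices. Then $D$ acts by transposition, and $P_{\mu_k}$ is the upper left $d_k\times d_k$ block.

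The matrices in $\operatorname{gr}_kS$ are symmetric. Those in $\operatorname{gr}_kR$ have the form $X-X^{\mathsf T}$, so they are skew-symmetric with zero diagonal. Both kinds lie in the block $P_{\mu_k}$. Hence
$$
\sum_k d_k^2=\dim H=\dim S+\dim R\le\sum_k\binom{d_k+1}2+\sum_k\binom{d_k}2=\sum_k d_k^2 .
$$
Equality must hold in every term. So $\operatorname{gr}_mS$ contains every symmetric tensor in $P_\lambda$.

(c) Let $\Gamma$ be a downward closed subset of the poset of weights of $M$. We show, by induction on $|\Gamma|$, that every $\varphi\in H$ vanishing at all weights outside $\Gamma$ lies in the span of $\bigcup_{\mu\in\Gamma}B_\mu$. This is clear for $\Gamma=\emptyset$. Otherwise choose $\mu$ maximal in $\Gamma$. By Lemma 2, $\varphi_\mu\in P_\mu$. After subtracting a linear combination of $B_\mu$, the map $\varphi$ vanishes outside $\Gamma\setminus\{\mu\}$, and induction applies.

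Taking for $\Gamma$ the weights less than $\lambda$ gives the second assertion. Taking all weights shows that $\bigcup_\mu B_\mu$ spans $H$, and then it is a basis by Lemma 1. ∎

**Proof of the Theorem.**

(1) Write $T$ as a direct sum of indecomposable modules $Q$, so that $DT$ is the direct sum of the $DQ$. It suffices to find a symmetric isomorphism $Q\to DQ$ for each summand.

Let $\lambda$ be a maximal weight of $Q$. Choose $x\in Q_\lambda$ and $\xi\in(DQ)_\lambda$ with $\xi(x)=1$. Both vectors are primitive. Since $T$ and $DT$ are tilting, Proposition 3 gives a symmetric lift $T\to DT$ of $\xi\otimes\xi$ and a lift $DT\to T$ of $x\otimes x$. Let $\beta\colon Q\to DQ$ and $\gamma\colon DQ\to Q$ be their components.

Then $\beta$ is symmetric, $\beta(x)=\xi$ and $\gamma(\xi)=x$. So the endomorphism $\gamma\beta$ of the indecomposable module $Q$ is not nilpotent, and by Fitting's lemma it is invertible. Thus $\beta$ is injective, hence bijective.

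(2) Identify $DT$ with $T$ using the form. Then $D$ acts on $A$ as $*$, which is an anti-involution because the form is symmetric. Also $P_\lambda=T^+_\lambda\otimes T^+_\lambda$, where $x\otimes y$ acts on $T_\lambda$ by $z\mapsto(y,z)x$. The first two conditions in (C) say that $c^\lambda_{ij}$ is a lift of $x^\lambda_i\otimes x^\lambda_j$.

For $i<j$, choose any such lift, by Proposition 3(a), and put $c^\lambda_{ji}=(c^\lambda_{ij})^*$. This is a lift of $x^\lambda_j\otimes x^\lambda_i$. For $i=j$, choose a symmetric lift, by Proposition 3(b).

(3) The $c^\lambda_{ij}$ form a basis by Proposition 3(c). Each $a\in A$ preserves $T^+_\lambda$, so we can write $a\,x^\lambda_i=\sum_kr^\lambda_{ik}(a)\,x^\lambda_k$. Then
$$
a\,c^\lambda_{ij}\qquad\text{and}\qquad\sum_kr^\lambda_{ik}(a)\,c^\lambda_{kj}
$$
are both lifts of $(a\,x^\lambda_i)\otimes x^\lambda_j$. Their difference vanishes on $T_\mu$ unless $\mu<\lambda$, so it lies in $A^{<\lambda}$ by Proposition 3(c). The coefficients $r^\lambda_{ik}(a)$ do not depend on $j$, and by their definition the cell module is $T_\lambda^+$. ∎

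This completes the proof of the main theorem.

## 4. The bases of Andersen, Stroppel and Tubbenhauer

The indecomposable tilting modules $T(\lambda)$ enter only now, because they occur in the statements to be recovered. Recall that $T(\lambda)$ has all weights $\le\lambda$ and a one-dimensional $\lambda$-weight space. It comes with maps
$$
\Delta(\lambda)\xrightarrow{\ \iota\ }T(\lambda)\xrightarrow{\ \pi\ }\nabla(\lambda),\qquad \pi\iota\ne0 .
$$
Put $v=\iota(v_\lambda)$, which spans $T(\lambda)_\lambda$.

**Corollary 4** ([AST, Theorems 3.1 and 3.9], in every characteristic). *Let $M$ be $\Delta$-filtered and $N$ be $\nabla$-filtered. For each dominant $\lambda$, choose bases $(g^\lambda_i)$ of $\operatorname{Hom}(\Delta(\lambda),N)$ and $(f^\lambda_j)$ of $\operatorname{Hom}(M,\nabla(\lambda))$.*

(a) *There are maps $\bar g^\lambda_i\colon T(\lambda)\to N$ and $\bar f^\lambda_j\colon M\to T(\lambda)$ with $\bar g^\lambda_i\iota=g^\lambda_i$ and $\pi\bar f^\lambda_j=f^\lambda_j$. For any choice of them, the composites $\bar g^\lambda_i\bar f^\lambda_j$ form a basis of $\operatorname{Hom}(M,N)$.*

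(b) *Let $M=N=T$ be tilting. Give $T$ and each $T(\lambda)$ a nondegenerate symmetric contravariant form, scaled so that $(v,v)=1$. For any choice of the $\bar g_i^\lambda$, the maps $\bar g^\lambda_i(\bar g^\lambda_j)^*$ form a cellular basis of $\operatorname{End}_U(T)$.*

*Proof.* We drop the upper index $\lambda$. By (W), the vectors $x_i=g_i(v_\lambda)$ form a basis of $N^+_\lambda$, and the vectors $\xi_j=(Df_j)(v_\lambda)$ form a basis of $(DM)^+_\lambda$. Put $\kappa=\pi(v)(v_\lambda)\neq0$.

(a) By (W) again, the two required equations are equivalent to
$$
\bar g_i(v)=x_i,\qquad \bar f_j(z)=\kappa^{-1}\xi_j(z)\,v\quad(z\in M_\lambda).
$$
Such maps exist by Proposition 3(a). Since $T(\lambda)$ has only weights $\le\lambda$, the composite $\bar g_i\bar f_j$ is a lift of $\kappa^{-1}x_i\otimes\xi_j$. Now apply Proposition 3(c).

(b) The forms exist by part (1) of the Theorem, and $(v,v)\ne0$ because distinct weight spaces are orthogonal. For $z\in T_\lambda$ we have $(v,\bar g_j^*z)=(x_j,z)$, so $\bar g_j^*z=(x_j,z)v$. Therefore $\bar g_i\bar g_j^*$ is a lift of $x_i\otimes x_j$. Its adjoint is $\bar g_j\bar g_i^*$, so (C) holds and part (3) of the Theorem applies. ∎

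**Reductive groups.** Facts (D) and (W) also hold for finite-dimensional rational modules over a connected reductive group $G$ over an algebraically closed field, with the $E_i^{(r)}$ taken in the algebra of distributions [Ja, II.1–2]. The proofs above apply word for word. In particular, every tilting $G$-module has a nondegenerate symmetric contravariant form in characteristic 2. This is the ingredient missing in [An, Remark 2.5(2)]. The hypothesis $p>2$ can therefore be dropped from Andersen's result that tilting $G$-modules form a cellular category [An, Proposition 2.4].
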